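\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{point}[thm]{}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\an}{{\rm an}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Zeros of Forms over Affinoid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Tsen--Lang bound for smooth families of general hypersurfaces of large degree over affinoid varieties of any dimension. It follows from an approximation theorem of Greenberg type for complete rings of any dimension.
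\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper $f$ denotes a form of degree $d\geq 2$ in $N$ variables. It is {\it isotropic} over a field if it has a nontrivial zero there, and a field is $C_i$ if every form with $N>d^i$ is isotropic. Function fields in $m$ variables over a $C_i$ field are $C_{i+m}$ (\cite{lang}, \cite{nagata}). The proof counts the coefficients of a polynomial solution. For power series the count involves infinitely many equations, and the following question is of long standing.

\begin{q}\label{mainq}
Let $k$ be algebraically closed. Is the fraction field of an $m$-dimensional affinoid domain over $k((t))$ a $C_{m+1}$ field? Is the fraction field $k((x_1,\dots,x_n))$ of $k[[x_1,\dots,x_n]]$ a $C_n$ field?
\end{q}

\noindent Choi, Dai, Lam and Reznick \cite{cdlr} proved the expected bound for diagonal forms over $k((x_1,x_2))$. For quadratic forms and sums of squares over such fields see \cite{hhk}, \cite{hu}, \cite{mehmeti} and \cite{benoist}. In these works the hypersurfaces have no moduli, so that one can make the coefficients algebraic, or patch by means of a group action. We know of no earlier result giving the expected bound for general forms over affinoids of higher dimension.\\

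\noindent We answer the first part of (\ref{mainq}) for smooth families of general hypersurfaces of large degree. For $n\geq 1$ put
$$q=(n+1)\binom{3n}{n-1},\qquad c(n)=3q(2q+4).$$
For $N\geq c(n)d^{n-1}$ we define in (\ref{adm}) a dense Zariski open set, defined over $\Q$, of nonsingular forms. Its points are called {\it $n$-admissible}. A form over a $\Q$-algebra is $n$-admissible if it is so at every prime ideal. Our main result is the following.

\begin{thm}\label{main}
Let $F$ be a complete discretely valued field of characteristic zero with algebraically closed residue field. Let $\sA$ be a smooth affinoid domain of dimension $m$ over $F$, and let $f$ be a form over $\sA$ such that
\begin{enumerate}
\item $d\geq c(m+1)$ and $N>d^{m+1}$, and
\item $f$ is $(m+1)$-admissible.
\end{enumerate}
Then $f$ is isotropic over $\Frac\sA$.
\end{thm}

\noindent The residue characteristic is arbitrary, and nothing is assumed about the reduction of $f$. The bound $d^{m+1}$ is optimal (see (\ref{limits})). We deduce (\ref{main}) from the next theorem, which has no arithmetic hypothesis.

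\begin{thm}\label{approx}
Let $R$ be an excellent domain of dimension at most $n$, which is $\pi$-adically complete for a nonzero nonunit $\pi$, and assume $\Q\subset R[1/\pi]$. Let $f$ be a form over $R$ with $N\geq c(n)d^{n-1}$, which is $n$-admissible over $R[1/\pi]$. Then there is an integer $\mu$ with the following property. If
$$f(a)\in \pi^{\mu}\cdot(a_1,\dots,a_N)^d$$
for some nonzero $a\in R^N$, then $f$ is isotropic over $\Frac R$.
\end{thm}

\noindent For discrete valuation rings this is a case of Greenberg's theorem \cite{greenberg}; see \cite{mb} for other valuation rings. In higher dimension, strong approximation for henselian pairs is false in general \cite{spiv}. The closest positive result is Elkik's \cite{elkik}. It applies when $(a_1,\dots,a_N)$ contains a power of $\pi$ fixed in advance. The vectors supplied by Tsen's method need not generate an ideal containing any power of $\pi$, and the point of (\ref{approx}) is that $\mu$ does not depend on this ideal.\\

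\noindent To prove (\ref{approx}) we correct $a$ by Newton's method outside a tube around a divisor. Inside the tube we take local zeros, join them by polynomial homotopies, and glue. The homotopies exist only on \'etale covers. The following result lets us choose the divisor so that this does not matter.

\begin{thm}\label{split}
Let $\sA$ be a Noetherian ring, $X\subset\P^{N-1}_{\sA}$ a closed subscheme, and $W\to X$ an \'etale morphism of finite type. Then there is a form $\Phi$ of positive degree over $\sA$ such that, for every $\xi\in X$ with $\Phi(\xi)=0$, all points of the fibre $W_\xi$ are rational over $\kappa(\xi)$.
\end{thm}

\noindent We first draw the consequences of (\ref{approx}).

\begin{proof}[Proof of (\ref{main})]
Let $\pi$ be a uniformizer, and take $R$ and $R_0$ as in (\ref{alg}). We may assume that $f$ has coefficients in $R$. Let $\mu$ be given by (\ref{approx}) with $n=m+1$, and choose a form $f'\equiv f \pmod{\pi^\mu}$ over $R_0$. By (\ref{tsen}), $f'(a)=0$ for some nonzero $a\in R_0^N$. Then $f(a)\in\pi^\mu(a_1,\dots,a_N)^d$.
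\end{proof}

\begin{cor}\label{equiv}
Let $k$ be algebraically closed of characteristic zero, and put $K_n=k((x_1,\dots,x_n))$. The following are equivalent.
\begin{enumerate}
\item $K_n$ is $C_n$.
\item Every $(n+1)$-admissible form over $K_{n+1}$ with $d\geq c(n+1)$ and $N>d^{n+1}$ is isotropic.
\end{enumerate}
\end{cor}

\begin{proof}
Write $z=x_{n+1}$, $A=k[[x_1,\dots,x_n]]$ and $R=A[[z]]$. Assume (1), and let $f$ be as in (2), with coefficients in $R$. It is admissible over $R[1/\pi]$ for some nonzero nonunit $\pi$. After a linear change of the $x_i$, Weierstrass division shows that $A[z]\to R/(\pi^\mu)$ is onto for all $\mu$ (this reduction is used in \cite{cdlr}). Since $K_n(z)$ is $C_{n+1}$, we conclude as in the proof of (\ref{main}).

Conversely, let $f$ be anisotropic over $K_n$ with $N>d^n$. Substituting copies of $f$ into $f$ repeatedly, we may assume $d\geq c(n+1)$. Take $d$ disjoint sets of variables $y^{(i)}$, and a form $g$ over $R$ in all of them such that
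\begin{equation}\label{smoothing}
f(y^{(0)})+zf(y^{(1)})+\dots+z^{d-1}f(y^{(d-1)})+z^dg
\end{equation}
is admissible over $K_{n+1}$. For a zero over $K_n[[z]]$, the vectors $y^{(0)},y^{(1)},\dots$ are successively seen to be divisible by $z$. So this form in $Nd>d^{n+1}$ variables is anisotropic.
\end{proof}

\begin{rem}\label{limits}
(1) Apply (\ref{smoothing}), with $z$ a uniformizer of $F$, to the diagonal form whose coefficients are the $d^m$ monomials $x_1^{i_1}\cdots x_m^{i_m}$, $0\leq i_j<d$. The result has $d^{m+1}$ variables and is anisotropic at the Gauss valuation. For suitable $g$ it is admissible over $F\langle x_1,\dots,x_m,1/h\rangle$, for some polynomial $h$ of Gauss norm one. Thus the bound in (\ref{main}) is optimal.

(2) We do not answer (\ref{mainq}) in full. Our method does not treat singular fibres, and it gives the exact bound only for large $d$. For $K_n$ it gives only the equivalence (\ref{equiv}).
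\end{rem}

\noindent Section \ref{s:free} constructs the homotopies over algebraically closed fields. In Section \ref{s:local} we spread them along a divisor, assuming (\ref{split}). Theorem (\ref{approx}) is proved in Section \ref{s:glue}, and Theorem (\ref{split}) in Section \ref{s:split}.

\section{Summary of known results}

\noindent We state here the results on function fields and on analytic spaces which we need.

\begin{thm}[\cite{lang}, \cite{nagata}]\label{tsen}
A complete discretely valued field with algebraically closed residue field is $C_1$. An extension of transcendence degree $m$ of a $C_i$ field is $C_{i+m}$.
\end{thm}

\begin{thm}[\cite{elkik}, Th\'eor\`eme 7, and \cite{val}]\label{alg}
Let $\sA$ be as in (\ref{main}), and write $\sA=R[1/\pi]$ with $R\subset\sA$ topologically of finite type over the valuation ring of $F$. Then $R$ is excellent of dimension $m+1$, and it has a $\pi$-adically dense subalgebra $R_0$ such that $\Frac R_0$ has transcendence degree $m$ over $F$.
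\end{thm}

\begin{point}\label{berk}
Let $R$ and $\pi$ be as in (\ref{approx}), and put $\sA=R[1/\pi]$. For a separated $\sA$-scheme $Y$ of finite type, the Berkovich space $Y^\an$ consists of the points $\xi\in Y$ together with an absolute value on $\kappa(\xi)$ such that $|R|\leq 1$ and $|\pi|=1/2$ (cf. \cite{berk}). We use the following standard facts.
\begin{enumerate}
\item $Y^\an$ is locally compact and Hausdorff, and compact if $Y$ is projective.
\item The map $(Y\times_TY')^\an\to Y^\an\times_{T^\an}Y'^\an$ is surjective and proper.
\item An \'etale morphism induces an open map. This map is a local homeomorphism at each point where the residue field extension is trivial.
\end{enumerate}
The first two come from Tychonoff's theorem and the amalgamation of valued fields. The third comes from continuity of roots and Hensel's lemma.

We put $P=(\P^{N-1}_\sA)^\an$, with coordinates $y=(y_1,\dots,y_N)$. If $h$ is homogeneous of degree $j$, then $|h|$ denotes the function $|h(y)|/\max_\nu|y_\nu|^j$. A {\it fraction} is a quotient of two forms. The absolute value of a vector, or of a polynomial in auxiliary variables, is the maximum over its coefficients.
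\end{point}

\begin{thm}[\cite{berk}, 1.2.4]\label{unit}
An element of a commutative Banach ring is invertible if no bounded multiplicative seminorm vanishes on it.
\end{thm}

\begin{thm}[\cite{abh}]\label{abh}
A valuation of the fraction field of a Noetherian local domain of dimension $n$, centered at the maximal ideal, has rational rank at most $n$.
\end{thm}

\noindent Two ideas are borrowed from elsewhere. Gluing local sections through a compatible system of homotopies is the plan of Gromov's proof of the Oka principle \cite{gromov}. Using curves defined only over an extension, by attaching them at points whose residue fields contain that extension, is due to Koll\'ar \cite{kollar}; (\ref{split}) plays this role in higher dimension.

\section{Free Zeros over Graded Algebras}\label{s:free}

\noindent In this section $L$ is an algebraically closed field of characteristic zero and $V=L^N$. We fix $n$, put $e=2n+1$ and $E=qd^{n-1}$, and assume $N\geq c(n)d^{n-1}$. Thus $N\geq(2q+4)(2E+1)$.

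A {\it face} is a subset $I\subset\{0,\dots,n\}$ with $|I|\leq n$, and a {\it complex} is a set of faces closed under taking subsets. We write $I$ also for the complex of all subsets of $I$, and $\partial I$ for that of its proper subsets. For a complex $\Sigma$, divide $L[u_0,\dots,u_n]$ by the monomials whose support is not in $\Sigma$, and let $S(\Sigma)_t$ be the part of degree $te$ of the quotient. Then $S(\Sigma)$ is a graded algebra generated in degree one. Let $S$ be this algebra for the complex of all faces. We have $\dim S_1\leq q$, and $\dim S_t\leq E$ for $t\leq d$.

For $\tau\in\Sym^jV$ let $\partial_\tau$ be the corresponding differential operator. A linear map $\iota:S_1^\vee\to V$ induces a map $S_j^\vee\subset\Sym^jS_1^\vee\to\Sym^jV$, also denoted by $\iota$.

\begin{defn}\label{adm}
Consider the following two conditions on a form $f$ on $V$.
\begin{enumerate}
\item $f$ is nonsingular.
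\item For all $0\leq j\leq d-2$, all $\iota$, and all $\tau\in S_j^\vee$ with $\iota\tau\neq0$, the partial derivatives of $\partial_{\iota\tau}f$ define a subset of codimension $>2E$ in $V$.
\end{enumerate}
The forms which violate one of them make up a constructible set defined over $\Q$. A form is {\it $n$-admissible} if it is not in the closure of this set.
\end{defn}

\begin{lem}
A general form is $n$-admissible.
\end{lem}

\begin{proof}
Put $b=2q+4$, and fix independent subspaces $V_1,\dots,V_b\subset V$ of dimension $2E+1$. If (2) fails, then $\partial_{\iota\tau}f$ has a nonzero singular point $v_i$ in each $V_i$. The data $(\iota,\tau,v_1,\dots,v_b)$ depend on at most $qN+E+N\leq(q+2)N$ parameters. For fixed data, $f\mapsto\partial_{\iota\tau}f$ maps onto the forms of degree $d-j\geq2$. Being singular at $b$ independent points imposes at least $b(N-b)$ linear conditions on such a form. Since $N\geq 3b$, we have $b(N-b)>(q+2)N$.
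\end{proof}

\noindent For the rest of the section $f$ is $n$-admissible.

\begin{defn}
Let $A$ be a graded quotient of $S$. A {\it zero over $A$} is an element $\rho\in V\otimes A_1$ with $f(\rho)=0$. It is {\it free} if its coordinates span $A_1$ and the elements $\partial_\nu f(\rho)$ span $A_{d-1}$. A zero over $S(\Sigma)$ is called a zero {\it on} $\Sigma$.
\end{defn}

\noindent Freeness is an open condition, and it passes to quotients of $A$.

\begin{lem}\label{lift}
Let $A\to\bar A$ be a surjection of graded quotients of $S$, and let $g\in A_1$ be such that $gA$ maps injectively to $\bar A$. Let $\rho^1,\dots,\rho^r$ be free zeros over $A/(g)$ with the same image over $\bar A/(g)$. Then they lift to free zeros over $A$ with the same image over $\bar A$.
\end{lem}

\begin{proof}
Choose lifts $\tilde\rho^i\in V\otimes A_1$ with the same image over $\bar A$. Let $\sR=A[\lambda,g/\lambda]\subset A[\lambda^{\pm1}]$. Its graded pieces are finite free $L[\lambda]$-modules. Its fibre at $\lambda\neq0$ is $A$, and its fibre at $0$ is
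$$G=\bigoplus_{t\geq0}g^tA/g^{t+1}A.$$
Let $T\in G_1$ be the class of $g/\lambda$. Let $\sI$ be the kernel of $\sR\to(A/(g))[\lambda]$, so that $\sI/\lambda\sI=TG$. For $z\in V$ consider the equation
\begin{equation}\label{rees}
f(\tilde\rho^i+zg/\lambda)=0.
\end{equation}
The left side lies in $\sI_d$. It does not depend on $i$, since $\sI$ embeds in $\bar A[\lambda^{\pm1}]$. At $\lambda=0$ it gives at most $E$ homogeneous equations of positive degree in $z$. Their zero set $Z\subset V$ has codimension at most $E$.

We claim that for some $z\in Z$ all the $\rho^i+zT$ are free over $G$. It suffices to show, for each $\rho=\rho^i$, that each spanning condition fails only on a set of codimension $>E$ in $V$.

The coordinates span $G_1$ unless $z$ lies in the span of the coefficients of $\rho$. This span has dimension at most $q<N-E$.

Suppose that a nonzero $\theta\in G_{d-1}^\vee$ kills all $\partial_\nu f(\rho+zT)$. Let $t$ be the largest index such that $\theta$ is nonzero on the $t$-th summand of $G$. Since $\rho$ is free, $t\geq1$. Define $\tau\in(A/(g))_{d-1-t}^\vee$ by $\tau(w)=\theta(T^tw)$, and extend $\rho:(A/(g))_1^\vee\to V$ to $\iota:S_1^\vee\to V$. The coordinates of $\rho$ generate $A/(g)$, so $\iota\tau\neq0$. Now $\theta(\partial_\nu f(\rho+zT))$ is a polynomial in $z$ of degree at most $t$, and its part of degree $t$ is a nonzero constant times $\partial_\nu\partial_{\iota\tau}f(z)$. By (\ref{adm})(2) these polynomials define a set of codimension $>2E$. Letting $\theta$ vary lowers the codimension by at most $E$. This proves the claim.

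At such a point $(0,z)$, the derivative of (\ref{rees}) in $z$ has image $TG_{d-1}=(\sI/\lambda\sI)_d$. So the scheme defined by (\ref{rees}) is smooth over the $\lambda$-line there. Hence it has points with $\lambda\neq0$ at which all the zeros are still free.
\end{proof}

\begin{prop}\label{fill}
Let $\Sigma$ be a complex, and $I\notin\Sigma$ a face with $\partial I\subset\Sigma$.
\begin{enumerate}
\item Let $\rho^1,\dots,\rho^r$ be free zeros on $\Sigma$ which agree on $\partial I$. Then their common restriction extends to a zero on $I$ whose union with each $\rho^i$ is free on $\Sigma\cup\{I\}$.
\item The scheme of free zeros on $I$ is smooth over the scheme of zeros on $\partial I$. This also holds over any base.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J\subset S(\Sigma\cup\{I\})$ be spanned by the monomials with support exactly $I$. This ideal maps injectively to $S(I)$, and the two quotients are $S(\Sigma)$ and $S(\partial I)$. Since $e\geq|I|$, it is generated by a basis $g_1,\dots,g_l$ of $J_1$. For (1), apply (\ref{lift}) to the quotients by $(g_1,\dots,g_{j-1})$ with $g=g_j$, for $j=l,\dots,1$. For (2), the derivative of $f$ along the fibre is a map $V\otimes J_1\to J_d$. At a free zero its image is $J_1S(I)_{d-1}=J_d$.
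\end{proof}

\section{Local Zeros along a Divisor}\label{s:local}

\noindent We now use the notation of (\ref{approx}) and (\ref{berk}). Let $X\subset\P^{N-1}_\sA$ be the hypersurface $f=0$. Nothing in this section depends on the vector $a$.

We write $\rho=\sum c_\alpha u^\alpha$, where $|\alpha|=e$, $\supp\alpha\subset I$, and the $c_\alpha$ are vectors. A {\it minor} of $\rho$ is a minor of size $\dim S(I)_{d-1}$ of the coefficient matrix of the $\partial_\nu f(\rho)$. Given sets $\Omega_1,\dots,\Omega_r$, a {\it labelling} of a nonempty face $I\neq\{0\}$ is a map $\ell:I\setminus\{0\}\to\{1,\dots,r\}$ such that $\Omega_\ell=\bigcap_p\Omega_{\ell(p)}$ is nonempty. Restrictions of $\ell$ are again denoted by $\ell$.

\begin{prop}\label{local}
There are a form $\Phi$ over $R$ of positive degree and a constant $C>1$ such that the following holds for every $\eta>0$. There are open sets $\Omega_1,\dots,\Omega_r\subset P$ covering $\{f=\Phi=0\}$, and for each labelled face $(I,\ell)$ and each $\alpha$ with support $I$ a vector $c_{\alpha,\ell}$ of fractions of degree one without poles on $\Omega_\ell$, such that
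$$\rho_{I,\ell}=\sum_{\supp\alpha\subset I}c_{\alpha,\ell}u^\alpha\qquad(\text{the coefficient of }u_0^e\text{ being }y)$$
satisfies on $\Omega_\ell$
\begin{enumerate}
\item $|\rho_{I,\ell}|<C$ and $|f(\rho_{I,\ell})|<\eta$, and
\item one fixed minor of $\rho_{I,\ell}$ has absolute value $>1/C$.
\end{enumerate}
\end{prop}

\begin{proof}
List the nonempty faces $I_1=\{0\},I_2,\dots$ by increasing size, and let $\Sigma_j$ be the complex formed by the first $j$ of them.\\

\noindent {\it Step (1).} We construct for each $I$ a separated $X$-scheme $W_I$, an open set $O_I\subset W_I^\an$, and a compact set $K_I\supset O_I$. For a complex $\Sigma$, write $W(\Sigma)$ for the $X$-scheme of compatible families $(w_I)_{I\in\Sigma}$, and $K(\Sigma)\subset W(\Sigma)^\an$ for the set where all $w_I\in K_I$. This set is compact by (\ref{berk})(2). We require the following.
\begin{enumerate}
\item[(i)] $W_I$ is \'etale of finite type over $W(\partial I)$. It carries a zero on $I$, with coefficients in $\sO(1)^N$, which extends the one on $\partial I$.
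\item[(ii)] The image of $O_I$ contains $K(\partial I)$.
\item[(iii)] The zero on $\Sigma_j$ is free at all points of $K(\Sigma_j)$.
\end{enumerate}
By (ii), for $\Sigma\subset\Sigma_j$ each point of $K(\Sigma)$ lifts to $K(\Sigma_j)$.

For $I=\{0\}$ take $W_I=X$, $O_I=K_I=X^\an$, and the zero $yu_0^e$. It is free because $f$ is nonsingular.

Let $I=I_j$ with $j>1$, and let $w\in K(\partial I)$. The geometric fibre of $W(\Sigma_{j-1})\to W(\partial I)$ at $w$ is finite. Apply (\ref{fill})(1) to all of its points which give free zeros; there is at least one. We obtain an extension to $I$. By (\ref{fill})(2) it lies on a locally closed subscheme $W'$ of the scheme of extensions which is \'etale over $W(\partial I)$. Let $w'\in W'^\an$ be a corresponding point above $w$.

Consider the points of $(W'\times_{W(\partial I)}W(\Sigma_{j-1}))^\an$ which lie above $K(\Sigma_{j-1})$ and at which the zero is not free. Their image in $W'^\an$ is closed by (\ref{berk})(2), and it does not contain $w'$. Choose a compact neighbourhood of $w'$ disjoint from this image. By (\ref{berk})(3), the interiors of finitely many such neighbourhoods have images covering $K(\partial I)$. Taking disjoint unions gives $W_I$, $O_I$ and $K_I$.

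By compactness there is $C>1$ such that, at every point of every $K(I)$, the zero has absolute value $<C$ and one of its minors has absolute value $>1/C$.\\

\noindent {\it Step (2).} Apply (\ref{split}) to $\coprod W_I\to X$, scale the resulting form $\Phi$ so that it is defined over $R$, and put $D=\{f=\Phi=0\}\subset P$. Over a point of $D$ all residue field extensions are trivial. So a compatible family of points of the $W_I^\an$ is the same as a point of $W(\Sigma)^\an$, and $W_I^\an\to X^\an$ is a local homeomorphism at these points.

Fix $\epsilon>0$. We claim that there is a finite open cover $\{U_i\}$ of $D$, and for each labelled face $(I,\ell)$ a continuous section $\sigma_{I,\ell}:U_\ell\to O_I$, with these properties. The sections are compatible with restriction to faces. One fixed minor is $>1/C$ along $\sigma_{I,\ell}$. Finally, the coefficients with support $I$ along $\sigma_{I,\ell}$ are within $\epsilon$ of fractions $c_{\alpha,\ell}$ without poles on $U_\ell$.

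Assume this for the faces preceding $I$. Choose closed sets $U_i'\subset U_i$ whose interiors cover $D$. Let $x\in D$. For each labelling $\ell$ of $I$ with $x\in U_\ell$, the earlier sections give a point of $K(\partial I)$ above $x$. Lift it to $O_I$, and extend the lift to a section near $x$. Near $x$ this section is compatible with the earlier ones, since it is so at $x$. Its coefficients at $x$ are values of fractions, and these approximate it near $x$. A minor which is $>1/C$ at $x$ remains so nearby.

Let $N_x$ be an open neighbourhood of $x$ in $D$ on which all this holds for all such $\ell$. Shrink it so that it lies in some $U'_{i(x)}$ and meets only those $U_i'$ which contain $x$. Finitely many $N_x$ form the new cover, and we restrict the earlier data by means of $x\mapsto i(x)$. Suppose that the sets $N_{x_p}$, $p\in I\setminus\{0\}$, have a common point, and let $x$ be the first of the $x_p$. Then $x\in U'_{i(x_p)}$ for all $p$. So the data required for this labelling have been constructed on $N_x$. This proves the claim.\\

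\noindent {\it Step (3).} If $\epsilon$ is small enough, (1) and (2) hold on $U_\ell$. They are strict inequalities between continuous functions, so they hold on an open subset of $P$ containing $U_\ell$. Shrink the $U_i$ to compact sets which still cover $D$, and let the $\Omega_i$ be sufficiently small neighbourhoods of these in $P$.
\end{proof}

\section{Gluing}\label{s:glue}

\noindent In this section we prove (\ref{approx}). Let $\Phi$ and $\Omega_i$ be as in (\ref{local}), for a value of $\eta$ which is fixed in (\ref{exact}). Write $v(h)=-\log_2|h|$, so that $v(\pi)=1$, and put $w_0=v(\Phi)/\deg\Phi$. By compactness there is an integer $\gamma>0$ with
\begin{equation}\label{tube}
\{v(f)\geq\gamma,\ w_0\geq\gamma\}\subset\bigcup\Omega_i.
\end{equation}

Let $\mu\geq\gamma$, and let $a$ be as in (\ref{approx}). Let $B\subset\P^{N-1}_R$ be the closure of the point $(a_1:\dots:a_N)$. Let $\Gamma$ be the homogeneous coordinate ring of $B_\sA$, and put $M=B_\sA^\an\subset P$. The hypothesis on $a$ gives $v(f)\geq\mu$ on $M$. Since $B$ is proper over $R$ and $\dim B\leq n$, every point of $M$ has a value group of rational rank at most $n$, by (\ref{abh}).

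Given $t_0,\dots,t_n\in\Gamma_\delta$ without common zero on $M$, we put
$$\omega=\max_p|t_p|,\qquad M_p=\{|t_p|=\omega\},\qquad M_I=\bigcap_{p\in I}M_p,\qquad t_I=\prod_{p\in I}t_p.$$

\begin{lem}\label{partition}
One can choose $\delta>0$ and $t_0,\dots,t_n$ so that
\begin{enumerate}
\item $M_0\cap\dots\cap M_n=\emptyset$,
\item $w_0\leq3\gamma$ on $M_0$, and
\item for $p\geq1$, $M_p$ is a finite disjoint union of compact pieces, each contained in some $\Omega_i$. The characteristic function of each piece is a uniform limit on $M_p$ of elements of $\Gamma[1/t_p]_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a function on $M$ {\it basic} if it has the form $v(h)/\deg h+r$, with $h$ a form of positive degree and $r\in\Q$. Rational convex combinations of basic functions are basic. Finitely many basic functions can be written as $v(h_i)/\delta$ with all $h_i\in\Gamma_\delta$. We consider finite families whose minimum is everywhere finite, and call a member {\it minimal} at the points where it attains the minimum. By compactness, if a member is minimal only inside a given open set, or if certain members are never minimal together, then this stays true after small constants are added to the members.\\

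\noindent {\it Step (1).} After adding arbitrarily small rational constants, at most $n$ members are minimal at any point. Indeed, first add real constants which, together with $1$, are linearly independent over $\Q$. A tie between $n+1$ members would give a value group of rational rank at least $n+1$. Then replace the constants by nearby rational numbers.\\

\noindent {\it Step (2).} By (\ref{tube}), the sets $\Omega_i$ and $\{w_0<\gamma\}$ cover $M$. We find a family $(\phi_j)$ such that each $\phi_j$ is minimal only inside one member $U_j$ of this cover, and $\gamma<\min\phi_j<3\gamma$.

There are finitely many forms $h$ over $R$, and a subdivision of $[0,\infty]$ into finitely many intervals with rational break points, with the following property. Any subset of $M$ on which each $v(h)/\deg h$ stays in one interval lies in a member of the cover. Choose a concave function $\min_i(r_ix+r_i')$ on $[0,\infty]$ with exactly these break points, with rational coefficients, $0\leq r_i<1$, and last slope zero. For one $h$ consider the basic functions
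$$r_i\,v(h)/\deg h+(1-r_i)v(y_\nu)+r_i'.$$
Where the one with index $(i,\nu)$ is minimal, $v(h)/\deg h$ lies in the $i$-th interval. Now take all averages $\phi$ of one such function for each $h$. The functions $\epsilon\phi+(1-\epsilon)v(y_\nu)+2\gamma$, for a small rational $\epsilon>0$, form the required family. By Step (1) we may also assume that at most $n$ of the $\phi_j$ are minimal at any point.\\

\noindent {\it Step (3).} Take a new small rational $\epsilon>0$. For a set $A$ of indices with $1\leq|A|\leq n$ put
$$w_A=\frac1{|A|}\sum_{j\in A}\phi_j-\epsilon|A|,\qquad w=\min_Aw_A.$$
If $w_A(x)=w(x)$, comparison with singletons gives $\phi_j(x)\leq\min_i\phi_i(x)+\epsilon n^2$ for all $j\in A$. For small $\epsilon$ this inequality forces $x\in U_j$, and at each point it holds for at most $n$ indices.

We claim that two distinct sets $A,A'$ of equal size are never minimal together. Otherwise $|A\cup A'|\leq n$. At the point in question put
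$$G(T)=\sum_{j\in T}(\phi_j-w)-\epsilon|T|^2.$$
Then $G(T)\geq0$ for $|T|\leq n$, and $G(A)=G(A')=0$. But
$$G(A\cup A')+G(A\cap A')=G(A)+G(A')-2\epsilon|A\setminus A'|^2<0,$$
a contradiction.\\

\noindent {\it Step (4).} Apply Step (1) to the family made of $w_0$ and the $w_A$. Write the resulting functions as $v(t_0)/\delta$ and $v(h_A)/\delta$, and put $t_p=\sum_{|A|=p}h_A$ for $p\geq1$. By Step (3), where $|h_A|$ is the largest of all the $|h_{A'}|$, it strictly dominates the other terms of $t_{|A|}$. Hence $\omega$ is the maximum of $|t_0|$ and the $|h_A|$, and $M_p$ is the disjoint union of the pieces $\{|h_A|=\omega\}$ with $|A|=p$.

Step (1) gives (1). If $\epsilon$ and the added constants are small, we get (2), and $w_0>\gamma$ on every piece. So each nonempty piece lies in some $\Omega_i$. Finally, $h_A/t_p$ is at distance $<1$ from the characteristic function of its piece. Its iterates under $x\mapsto3x^2-2x^3$ converge to that function.
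\end{proof}

\noindent We regard $M_0$ as a single piece. The pieces of $M_I$ are the intersections of pieces of the $M_p$, $p\in I$. Let $\sO_I^j$ be the space of uniform limits on $M_I$ of elements of $\Gamma[1/t_I]_j$; it is zero if $M_I$ is empty. There are restriction maps $\sO_J^j\to\sO_I^j$ for $J\subset I$.

\begin{lem}\label{runge}
A fraction of degree $j$ without poles on a piece of $M_I$, extended by zero to the other pieces, belongs to $\sO_I^j$.
\end{lem}

\begin{proof}
Let $h/g$ be the fraction, $\chi\in\sO_I^0$ the characteristic function of the piece, and $p\in I$. A bounded multiplicative seminorm on $\sO_I^0$ is at most $1$ on $R$ and on all $t_{p'}/t_{p''}$ with $p''\in I$, and it takes the value $1/2$ on $\pi$. So it is a point of $M_I$. By (\ref{unit}), $\chi g^\delta/t_p^{\deg g}+1-\chi$ is invertible. Multiply its inverse by $\chi hg^{\delta-1}/t_p^{\deg g}$.
\end{proof}

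\begin{prop}\label{exact}
One can choose $\eta$ and $\mu$, independently of $a$, so that the following holds. There are vectors $c_\alpha\in(\sO^1_{\supp\alpha})^N$, $|\alpha|=e$, such that for every nonempty $I$ the polynomial $\rho_I=\sum_{\supp\alpha\subset I}c_\alpha u^\alpha$ satisfies
\begin{enumerate}
\item $f(\rho_I)=0$ on $M_I$, and
\item every monomial of degree $(d-1)e$ in the $u_p$, $p\in I$, is a linear combination of the $\partial_\nu f(\rho_I)$ with coefficients in $\sO_I^{1-d}$.
\end{enumerate}
\end{prop}

\begin{proof}
Begin with $I=\{0\}$. Since $f$ is nonsingular over $\sA$, we can write $\pi^i\Phi^j=\sum g_\nu\partial_\nu f$ with forms $g_\nu$ over $R$. Put $G=(g_\nu/\pi^i\Phi^j)_\nu$. By (\ref{partition})(2) we have $|G|\leq C_0$ on $M_0$, with $C_0\geq 1$ independent of $a$. Choose $\mu\geq\gamma$ with $2^{-\mu}C_0^2<\eta<1$. The iteration $c\mapsto c-f(c)G$, started at $y$, converges in $(\sO_0^1)^N$ to a vector $c$ with $f(c)=0$ and $|c-y|<\eta$. Moreover $|\nabla f(c)\cdot G-1|<1$, which gives (2).

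For each piece of each $M_p$, $p\geq1$, fix an $\Omega_i$ containing it. Every nonempty piece of $M_I$ then determines a labelling $\ell$; note that $I$ is a face by (\ref{partition})(1). By (\ref{runge}) the fractions $c_{\alpha,\ell}$ define elements of $(\sO^1_{\supp\alpha})^N$. We correct them by induction on the size of the support.

Suppose the coefficients supported on proper subsets of $I$ have been corrected, each by at most $\epsilon\geq\eta$, where $\epsilon$ is small. Together with the uncorrected coefficients of support $I$ they give a polynomial $\rho$ with $|f(\rho)|\leq C^d\epsilon$. Only monomials with support $I$ occur in $f(\rho)$. On each piece the chosen minor is still $>1/C$, so it is invertible there by (\ref{unit}). Cramer's rule gives (2) for $\rho$, with coefficients bounded in terms of $C,n,d,N$. As in (\ref{fill})(2), the derivative of $f(\rho)$ with respect to the coefficients of support $I$ therefore has a right inverse with the same bound. Newton's method makes $f(\rho)$ zero by changing these coefficients by at most $C'\epsilon$, and it preserves (2).

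Both $C'$ and the required smallness of $\epsilon$ depend only on $C,n,d,N$, and there are at most $n$ rounds. So we can fix $\eta$ first. Then the $\Omega_i$, $\gamma$, $C_0$ and $\mu$ are chosen in this order.
\end{proof}

\noindent From now on the constants may depend on $a$. We substitute $u_p=t_p^s$ with $s$ large. At a point of $M$, the variables with $|t_p|<\omega$ then become negligible.

\begin{proof}[Proof of (\ref{approx})]
For $h\in\Gamma$ homogeneous put $\|h\|_j=\sup_M|h|/\omega^j$.\\

\noindent {\it Step (1).} The module
$$\Lambda=\bigoplus_{j\geq0}\{h\in\Gamma_{d+j\delta}:\|h\|_j\leq1\}$$
is finitely generated over $R[T_0,\dots,T_n]$, where $T_p$ acts as $t_p$. Indeed, let $B'$ be the normalization of the closure of the graph of $(t_0:\dots:t_n)$ in $B\times\P^n$. It is projective over $R$, because $R$ is excellent. Each prime divisor of $B'$ on which $\pi$ vanishes defines a point of $M$. Hence $\Lambda_j\subset H^0(B',\sO(d,j))$, and the sum of these groups over $j\geq0$ is finitely generated. Let $g_i\in\Lambda_{j_i}$ be finitely many generators of $\Lambda$.\\

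\noindent {\it Step (2).} Put $l=n+1$, so that $e-l=n$. Fix $i$, an exponent $\beta$ with $|\beta|=de-l$, and $p\in\supp\beta$. We find vectors $b_\alpha\in(\sO^1_{\supp\alpha})^N$, $|\alpha|=e-l$, such that on each $M_I$
\begin{equation}\label{linear}
\nabla f(\rho_I)\cdot\sum_{\supp\alpha\subset I}b_\alpha u^\alpha=
\begin{cases}
g_it_p^{-j_i}u^\beta&\text{if }\supp\beta\subset I,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Suppose that this holds for all proper subsets of a face $I$, and omit the terms with $\supp\alpha=I$. Then the difference of the two sides involves only monomials with support $I$. Since $e-l\geq|I|$, each of them is the product of a monomial of degree $e-l$ with support $I$ and a monomial of degree $(d-1)e$. So (\ref{exact})(2) provides the missing $b_\alpha$.

Let $H>1$ be a strict upper bound for all the $c_\alpha$, and for all the $b_\alpha$ attached to the finitely many pairs $(i,\beta)$. Choose an integer $r$ such that $\epsilon=|\pi|^r$ satisfies $H^d\epsilon\leq|\pi|$.\\

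\noindent {\it Step (3).} Replace the $c_\alpha$ and $b_\alpha$ by close approximations with entries in $\Gamma[1/t_{\supp\alpha}]_1$, taking zero if $M_{\supp\alpha}$ is empty. We do this so that on each $M_I$ the vectors with support in $I$ have absolute value $<H$, and (\ref{exact})(1) and (\ref{linear}) hold with error $<\epsilon$. By compactness these inequalities hold on
$$\{|t_p|\geq\theta\omega\ \text{ for all }p\in I\}$$
for some $\theta<1$, and we may assume that this set is empty when $M_I$ is.

For large $s$, the vectors $c_\alpha t^{s\alpha}$ and $b_\alpha t^{s\alpha}$ have entries in $\Gamma$. For $x\in M$ let $I(x)=\{p:|t_p|\geq\theta\omega\text{ at }x\}$. At the points where $\supp\alpha\not\subset I(x)$ we have
$$|c_\alpha t^{s\alpha}|/\omega^{s|\alpha|}=O(\theta^s),$$
uniformly in $x$, since a fixed power of $t_{\supp\alpha}$ clears the denominator. The same is true of $b_\alpha t^{s\alpha}$, and of $g_it_p^{-j_i}t^{s\beta}$ where $\supp\beta\not\subset I(x)$. The remaining terms are controlled by the inequalities for $I(x)$. Thus for large $s$ the vectors
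$$Y=\sum c_\alpha t^{s\alpha},\qquad b=\sum b_\alpha t^{s\alpha}$$
satisfy
\begin{gather*}
\|Y\|_{se}\leq H,\qquad\|f(Y)\|_{sde}\leq\epsilon,\qquad\|b\|_{s(e-l)}\leq H,\\
\|\nabla f(Y)\cdot b-g_it_p^{-j_i}t^{s\beta}\|_{s(de-l)}\leq\epsilon.
\end{gather*}
Fix such an $s\geq\max j_i$. From now on the norm on $\Gamma^N_{1+se\delta}$ is $\|\cdot\|_{se}$, and the norm on $\Gamma_{d+sde\delta}$ is $\|\cdot\|_{sde}$.\\

\noindent {\it Step (4).} We claim that for every $g\in\Lambda_{sde}$ there is $h\in\Gamma_{1+se\delta}^N$ with
\begin{equation}\label{inverse}
\|h\|\leq H,\qquad\|\nabla f(Y)\cdot h-g\|\leq\epsilon.
\end{equation}
By $R$-linearity we may take $g=g_it^\lambda$ with $|\lambda|=sde-j_i$. We have $\sum_p\lfloor\lambda_p/s\rfloor>de-1-(n+1)$. So $\lambda=s\beta+\lambda'$ with $|\beta|=de-l$ and $\lambda'\geq0$. Since $|\lambda'|+j_i=sl$, the vector $h=t_p^{j_i}t^{\lambda'}b$ satisfies (\ref{inverse}).\\

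\noindent {\it Step (5).} Put $Y_0=Y$. Suppose that $\|Y_j-Y\|\leq H\epsilon$ and $\|f(Y_j)\|\leq\epsilon|\pi|^j$. Apply (\ref{inverse}) to $g=\pi^{-r-j}f(Y_j)$, and put $Y_{j+1}=Y_j-\pi^{r+j}h$. Taylor's formula gives
$$\|f(Y_{j+1})\|\leq H^d\epsilon^2|\pi|^j\leq\epsilon|\pi|^{j+1},$$
so the construction continues.

Let $\tilde R$ be the normalization of $R$. It is finite over $R$, hence $\pi$-adically complete. Its height one primes containing $\pi$ define points of $M$. So the vectors $Y_j(a)\in\sA^N$ converge $\pi$-adically in $\tilde R[1/\pi]^N$ to a zero of $f$.

To see that this zero is nontrivial, let $x$ be one of these points. Choose $g=y_\nu^dt_p^{sde}$ with $|g|=\omega^{sde}$ at $x$. Then (\ref{inverse}) forces $|Y|\geq\omega^{se}/H$ at $x$. Since $H\epsilon<1/H$, all the $Y_j$ have the same nonzero absolute value at $x$.
\end{proof}

\section{Divisors which Split a Cover}\label{s:split}

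\noindent It remains to prove (\ref{split}). We nest polynomials, much as one does in building normic forms \cite{lang}.

\begin{proof}[Proof of (\ref{split})]
Call $\xi\in X$ {\it split} if all points of $W_\xi$ are rational over $\kappa(\xi)$. We show by Noetherian induction that for every reduced closed $Z\subset X$ there is a form $\Phi$ of positive degree whose zeros on $Z$ are all split. If $Z$ is empty, take $\Phi=y_1$.

Otherwise choose a generic point of $Z$, and a finite Galois extension of its residue field which splits the fibre of $W$. Spread out the minimal polynomial of a primitive element. This gives a nonempty affine open set $Z^\circ\subset Z$ and a monic polynomial $Q\in\sO(Z^\circ)[T]$ of degree $r\geq1$, such that $W$ becomes a disjoint union of sections over $\sO(Z^\circ)[T]/(Q)$. In particular, $\xi\in Z^\circ$ is split as soon as $Q$ has a root in $\kappa(\xi)$.

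After shrinking, $Z^\circ=Z\cap\{g\neq0\}$ for a form $g$ divisible by some coordinate $y_\nu$. For large $j$ we can write
$$Q=T^r+\sum_{i=1}^r\frac{a_i}{g^{ij}}\,T^{r-i},$$
where $a_i$ is a form of degree $ij\deg g$ which is divisible by $g$. Let $\Psi$ be the form given by induction for $Z\cap\{g=0\}$. Replacing it by a power, we may assume that $s=\deg\Psi-j\deg g\geq0$. Put
$$\Phi=\Psi^r+\sum_{i=1}^ra_i\,y_\nu^{is}\,\Psi^{r-i}.$$

Let $\xi\in Z$ be a zero of $\Phi$. If $g(\xi)\neq0$, then $\Psi/(g^jy_\nu^s)$ is a root of $Q$ in $\kappa(\xi)$. If $g(\xi)=0$, then $\Psi(\xi)=0$. In both cases $\xi$ is split.
\end{proof}

\end{document}
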